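\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\title{A constant-factor parameterized approximation for packing short cycles in undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an undirected graph with edge lengths, a bound $\ell$ and an integer $k$, the short cycle packing problem is to find $k$ vertex-disjoint cycles, each of length at most $\ell$. Bentert et al.\ solve the problem in polynomial time for every fixed $k$, and ask whether it is fixed-parameter tractable when $\ell$ is the girth. Agrawal et al.\ show that packing shortest cycles is W[1]-hard. This leaves the question of how well the number of cycles can be approximated in fixed-parameter time.

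We answer this question up to the value of the constant. We give a deterministic $2^{k^{O(1)}}n^{O(1)}$ time algorithm that finds at least $k/97$ disjoint cycles of length at most $\ell$ whenever $k$ such cycles exist. The graph, the lengths and $\ell$ are arbitrary, and the length bound is never exceeded. Under the Exponential Time Hypothesis, we also rule out a parameterized approximation scheme, and an exact algorithm with running time $f(k)n^{o(k/\log k)}$, even for shortest cycles in unweighted subcubic graphs.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph with positive edge lengths. The \emph{short cycle packing} problem asks for $k$ vertex-disjoint cycles of $G$, each of length at most a given bound $\ell$. When $\ell$ is the girth of $G$, it is known as \emph{shortest cycle packing}. Without a length bound, cycle packing is fixed-parameter tractable in $k$~\cite{Bod94,LMSZ19}, but it is quasi-NP-hard to approximate within $O(\log^{1/2-\varepsilon}n)$ in polynomial time~\cite{FS11}. Shortest cycle packing is APX-hard~\cite{RR09}. In planar graphs it has a $(3+\varepsilon)$-approximation, by the framework of Schlomberg, Thiele and Vygen~\cite{STV23}.

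The effect of a length bound on the parameterized complexity was studied by Bentert et al.~\cite{BFG25}. They give an $n^{O(k^6)}$ time algorithm for short cycle packing and prove that minimizing the total length of $k$ disjoint cycles is W[1]-hard. They also solve shortest cycle packing in $k^{O(k)}n^{O(1)}$ time in planar graphs, and ask about general graphs. Agrawal et al.~\cite{AFG26} recently proved that packing shortest cycles is W[1]-hard, by encoding a clique of size $h$ with $\Theta(h^2)$ edge-disjoint shortest cycles.

It remains to determine how many of the $k$ cycles can be found in $f(k)n^{O(1)}$ time. For the corresponding problem on paths, very few can: Bentert, Fomin and Golovach~\cite{BFG24} show that maximum vertex-disjoint shortest paths has no $o(k)$-approximation in this time, assuming Gap-ETH. We show that cycles behave differently. To our knowledge, the following is the first constant-factor parameterized approximation in general graphs, even for shortest cycles.

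\begin{theorem}\label{thm:alg}
There is a deterministic $2^{k^{O(1)}}n^{O(1)}$ time algorithm that, given $G$, $\ell$ and $k$, either finds at least $k/97$ vertex-disjoint cycles of length at most $\ell$, or correctly reports that $G$ does not have $k$ such cycles. If $\ell$ is the girth of $G$, then $97$ can be replaced by $21$.
\end{theorem}

We have not optimized these constants. Under the Exponential Time Hypothesis (ETH), they cannot be brought arbitrarily close to one.

\begin{theorem}\label{thm:hard}
Assume ETH. There is a constant $\varepsilon_0>0$ such that the following hold for every computable function $f$, even in unweighted graphs of maximum degree three.
\begin{enumerate}
\item[(1)] No $f(k)n^{O(1)}$ time algorithm distinguishes graphs with $k$ disjoint shortest cycles from graphs with at most $(1-\varepsilon_0)k$.
\item[(2)] No $f(k)n^{o(k/\log k)}$ time algorithm decides whether there are $k$ disjoint shortest cycles.
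\end{enumerate}
\end{theorem}

In these graphs edge-disjoint cycles are vertex-disjoint, so Theorem~\ref{thm:hard} covers both versions of the problem. For comparison with (2), a reduction from clique that uses $\Theta(h^2)$ cycles excludes only the exponent $o(\sqrt k)$.

Our algorithm first removes $k^{O(1)}$ vertices to leave a graph of girth greater than $\ell/3$. It then solves a sequence of linear programs. Each one either suggests a small set of guesses about the solution, or returns a fractional solution that is spread thinly, except along guessed paths and near their ends. In the second case the large girth forces independent samples to have only $O(k)$ conflicts in expectation.

\paragraph{Definitions and assumptions}
Disjoint means vertex-disjoint. Lengths are positive rationals, and running times omit a factor polynomial in their bit length. For Theorem~\ref{thm:alg}, we delete the edges longer than $\ell$ and subdivide every other edge into $1800k$ equal parts. This does not change the problem, so we assume that $G$ is simple and that its edges have length at most $\ell/(1800k)$.

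\section{Preliminaries}

\paragraph{Subtrees.}
We use two standard facts about subtrees of a forest: their intersection graph has no induced $4$-cycle, and pairwise intersecting subtrees have a common vertex. The \emph{top} of a subtree of a rooted tree is its vertex closest to the root. If two subtrees intersect, then the deeper of their two tops belongs to both.

\paragraph{Girth.}
The union of two distinct paths with the same ends contains a cycle. We sometimes regard edges as segments, and a \emph{point} of a graph may then lie inside an edge.

\begin{observation}\label{obs:radius}
If every point of a connected graph is within distance $r$ of one point $c$, then the graph is a tree or has a cycle of length at most $2r$.
\end{observation}

Indeed, take a shortest path tree from $c$. A non-tree edge $uv$ of length $w$ contains a point at distance $(d(c,u)+d(c,v)+w)/2$ from $c$, so it closes a cycle of length at most $2r$.

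\paragraph{Constraint satisfaction.}
A \emph{binary CSP} has variables with domain $\{1,\dots,N\}$ and a collection of constraints. A constraint $e$ concerns two distinct variables and is given by the list $R_e$ of its allowed pairs of values. Several constraints may concern the same variables. We use two consequences of ETH. Marx~\cite{Marx10} shows that satisfiability of instances with $m$ constraints cannot be decided in $f(m)N^{o(m/\log m)}$ time; this holds already for partitioned subgraph isomorphism. Guruswami, Lin, Ren, Sun and Wu~\cite{GLRSW24} show that, for some $\varepsilon>0$, no algorithm that is fixed-parameter tractable in the number of variables distinguishes satisfiable instances from those in which every assignment violates at least an $\varepsilon$ fraction of the constraints.

\section{Structural properties}\label{sec:structure}

In this section we bound the number of intersections among random short paths in a graph of large girth. Fix $\gamma>0$ and let
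\[
\rho=\frac{\gamma}{600k},\qquad \delta=(300k^2)^{-4}.
\]
Let $H$ be a graph that has no cycle of length at most $\gamma$ and no edge longer than $\rho$. All distances are measured in $H$. A \emph{piece} is a possibly empty path of $H$ of length at most $\gamma/4$. The girth condition gives:

\begin{observation}\label{obs:piece}
The union of four pieces is a forest. Two paths with the same ends and total length at most $\gamma$ are equal. In particular, a piece is the unique shortest path between its ends.
\end{observation}

A random piece may have many vertices, so the union bound does not show that two thinly spread pieces are likely to be disjoint. We instead count $4$-cycles, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}.

\begin{lemma}\label{lem:light}
Let $P$ and $Q$ be independent random pieces. Call a vertex $v$ \emph{light} if $\Pr[v\in P]\le\delta$ and $\Pr[v\in Q]\le\delta$. The probability that $P\cap Q$ is non-empty and has only light vertices is at most $(8\delta)^{1/4}$.
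\end{lemma}
\begin{proof}
Let $p$ be this probability. Take independent copies $P_1,P_2$ of $P$ and $Q_1,Q_2$ of $Q$. By two applications of the Cauchy--Schwarz inequality, the event holds for all four pairs $(P_a,Q_b)$ with probability at least $p^4$.

Suppose that it does. The four pieces lie in a forest, so their intersection graph is not an induced $4$-cycle. Hence $P_1$ meets $P_2$, or $Q_1$ meets $Q_2$. Consider the first case. The pieces $P_1,P_2,Q_1$ intersect pairwise, so $P_1\cap P_2\cap Q_1$ is a non-empty path. Let $y$ be an end of this path. It is light because it lies in $P_1\cap Q_1$. If $y$ were an internal vertex of both $P_1\cap P_2$ and $P_1\cap Q_1$, then both edges of $P_1$ at $y$ would lie in all three pieces, contrary to the choice of $y$. So a light end of $P_1\cap P_2$ lies on $Q_1$, or a light end of $P_1\cap Q_1$ lies on $P_2$.

The intersection of two pieces is a path and has at most two ends. By independence, each of the last two events has probability at most $2\delta$. The second case is symmetric, so $p^4\le 8\delta$.
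\end{proof}

A random piece $P$ is \emph{tame} if there is a fixed, possibly empty path $K$, called its \emph{core}, with the following two properties. First, $P$ always contains $K$. Second, $\Pr[v\in P]\le\delta$ for every vertex $v\notin K$ that is farther than $\rho$ from each end of $K$.

Fix a collection of at most $12k$ tame random pieces, and call the ends of their cores \emph{centers}. Let $\Phi$ be the subgraph of $H$ induced by the vertices within distance $\rho$ of a center. A \emph{region} is a connected component of $\Phi$. There are at most $24k$ regions.

\begin{lemma}\label{lem:region}
Every region $T$ is a tree whose paths have length less than $\gamma/4$. For every piece $P$, the intersection $P\cap T$ is a path or is empty.
\end{lemma}
\begin{proof}
Assign each vertex of $T$ to a nearest center. A shortest path to this center stays in $T$ and has length at most $\rho$. The centers assigned to adjacent vertices are therefore joined in $T$ by a walk of length at most $3\rho$. There are at most $24k$ centers, so every point of $T$ is within distance $3\rho(24k-1)+2\rho<\gamma/8$, in $T$, of one fixed center. Observation~\ref{obs:radius} gives the first claim. For two vertices of $P\cap T$, the paths joining them in $P$ and in $T$ are equal by Observation~\ref{obs:piece}. This gives the second.
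\end{proof}

A region $T$ is \emph{exposed} for an outcome of a tame piece $P$ if $P\cap T$ has a vertex outside the core of $P$. The core may pass through many regions, but the rest of the piece rarely does.

\begin{lemma}\label{lem:exposed}
For each piece $P$ of the collection, the expected number of exposed regions is at most $2+(24k)^3\delta$.
\end{lemma}
\begin{proof}
For every ordered pair $(T,T')$ of distinct regions in the same component of $H$, fix a shortest path from $T$ to $T'$. Call it the \emph{bridge} of the pair, and call its second vertex the \emph{gate}. The gate is adjacent to $T$ and is not in $T$. Since $\Phi$ is induced, the gate is outside $\Phi$.

Let $K$ be the core of $P$. By tameness, $P$ contains a gate outside $K$ with probability at most $(24k)^2\delta$. At most $24k$ regions are exposed in that event. So it suffices to show that at most two are exposed when every gate on $P$ lies in $K$.

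This is clear if $P$ meets at most one region. Otherwise, let $T$ be exposed, let $u$ be a vertex of $P\cap T$ outside $K$, and let $u'$ be a vertex of $P$ in another region $T'$. The bridge of $(T,T')$ is no longer than $P$. Extend it within $T$ and $T'$ to a path from $u$ to $u'$. This path has length at most $3\gamma/4$, so it is a subpath of $P$ by Observation~\ref{obs:piece}. In particular the gate lies on $P$, and hence in $K$. The subpath of $P$ from the gate to $u$ starts in $K$ and finishes outside $K$, so it contains an end of $K$. This end is a center, so it is not the gate, and therefore it lies in $T$. Thus every exposed region contains one of the two ends of $K$.
\end{proof}

We can now count intersections. Inside the regions we charge them to tops of paths, in the way that Bar-Yehuda et al.~\cite{BHNSS06} charge intersections of split intervals to endpoints.

\begin{lemma}\label{lem:conflicts}
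Let $t\le12$ and $\kappa\le2$. Let $Z_1,\dots,Z_k$ be independent random vertex sets, where $Z_i$ consists of a fixed set $N_i$, not necessarily in $H$, and the vertices of $t$ tame random pieces. Suppose that
\begin{enumerate}
\item[(a)] $\sum_i\Pr[v\in Z_i]\le\kappa$ for every vertex $v$, and
\item[(b)] a vertex of $N_i$, or of the core of a piece of $Z_i$, never lies in $Z_j$ for $j\ne i$.
\end{enumerate}
Then the expected number of pairs $i<j$ with $Z_i\cap Z_j\ne\emptyset$ is less than $2\kappa tk+1/2$.
\end{lemma}
\begin{proof}
Define $\Phi$ from all $tk$ pieces and root each region. We distinguish two types of intersecting pairs.

\emph{Type I: $Z_i\cap Z_j$ contains a vertex of some region $T$.} By (b), this vertex lies on a piece $P$ of $Z_i$ and a piece $Q$ of $Z_j$, and $T$ is exposed for both. The top of one of the paths $P\cap T$ and $Q\cap T$ lies in the other. So the number of Type~I pairs is at most the number of tuples $(i,P,T,j)$ such that $P$ is a piece of $Z_i$, the region $T$ is exposed for $P$, $j\ne i$, and the top of $P\cap T$ lies in $Z_j$. Condition on the pieces of $Z_i$. By (a) and independence, each such top lies in at most $\kappa$ other sets in expectation. By Lemma~\ref{lem:exposed}, the expected number of Type~I pairs is at most
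\[
\kappa tk\bigl(2+(24k)^3\delta\bigr)\le 2\kappa tk+(24k)^4\delta<2\kappa tk+0.01 .
\]

\emph{Type II: $Z_i\cap Z_j$ is non-empty and avoids $\Phi$.} By (b), a piece $P$ of $Z_i$ meets a piece $Q$ of $Z_j$, and $P\cap Q$ avoids both cores. It also avoids $\Phi$, so all its vertices are light by tameness. By Lemma~\ref{lem:light}, the expected number of Type~II pairs is at most $\binom k2t^2(8\delta)^{1/4}\le 72\cdot 8^{1/4}/300<0.41$.
\end{proof}

\section{Algorithmic toolbox}

In this section we give two polynomial time subroutines. The first produces the graph $H$. Its last step turns many disjoint ears into short cycles by the Erd\H{o}s--Szekeres theorem, as Bentert et al.~\cite{BFG25} do for the chords of a cycle.

\begin{lemma}\label{lem:hit}
In polynomial time, one can find either $k$ disjoint cycles of length at most $\ell$, or a set $X$ of $O(k^{10})$ vertices that meets every cycle of length at most $\gamma=\ell/3$.
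\end{lemma}
\begin{proof}
Greedily find a maximal family $C_1,\dots,C_s$ of disjoint cycles of length at most $\ell$. We may assume $s<k$. Let $A$ be the set of their vertices, so $G-A$ has no cycle of length at most $3\gamma$.

An \emph{ear} is a path with at least one edge that meets $A$ exactly in its two ends, or a cycle that meets $A$ in exactly one vertex. We require that it has length at most $\gamma$ and uses no edge of any $C_i$. Its vertices in $A$ are its \emph{attachments}, and the rest of it is its \emph{interior}. A non-empty interior is the unique shortest path between its ends in $G-A$, so all ears can be listed in polynomial time. Every cycle of length at most $\gamma$ meets $A$, so it is some $C_i$ or it contains an ear. We put one vertex of each $C_i$ into $X$, and it remains to hit the ears.

Let $m=k+5$ and $p=k+4k^2m^3$. We claim that we can either find $p$ disjoint ears or hit all ears with $2p+3p^2$ vertices. Take a maximal family of disjoint ears, and assume it has fewer than $p$ members. Add their attachments to $X$. Every ear not yet hit meets the interior of some member $E$ of the family. For each such $E$, let $U$ be the union of the interiors of all ears that meet the interior of $E$. Every point of $U$ is within distance $3\gamma/2$, in $U$, of the midpoint of the interior of $E$. So $U$ is a tree by Observation~\ref{obs:radius}. Root it. Among these ears, repeatedly choose one that is not yet hit and whose interior has the deepest top, and add this top and the attachments of the ear to $X$. This hits every remaining ear in $U$ that meets the chosen one, so the chosen ears are disjoint. Hence we find $p$ disjoint ears or add fewer than $3p$ vertices for $E$, which proves the claim.

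Suppose now that we have $p$ disjoint ears. If $k$ of them are cycles, we are done. Otherwise, for some $i\le j$, at least $4m^3$ of them are paths from $C_i$ to $C_j$. Delete an edge of each cycle to obtain paths $A_i$ and $A_j$, where $A_i=A_j$ if $i=j$. Order the vertices along these paths, with $A_i$ first. Each of the ears has a left end and a right end, and so defines an interval in this order. If $i\neq j$, all left ends precede all right ends. If $i=j$, then $m$ of the intervals are disjoint or $4m^2$ of them have a common point.

If $m$ intervals are disjoint, we close each of their ears along $A_i$. In the other cases we have $4m^2$ ears whose left ends all precede their right ends. By the Erd\H{o}s--Szekeres theorem, $2m$ of these have increasing left ends and monotone right ends. We group them into consecutive pairs. In each pair we join the two left ends along $A_i$ and the two right ends along $A_j$.

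Either way we obtain $m$ disjoint cycles, each made of at most two ears and parts of $A_i\cup A_j$. Since $A_i\cup A_j$ has length at most $6\gamma$, at most five of the cycles use more than $\gamma$ of it. At least $k$ others remain, and they have length at most $3\gamma=\ell$.
\end{proof}

The second subroutine either spreads out a fractional solution or tells us what to guess. Let $L_1,\dots,L_k$ be lists of subgraphs of $G$, with $M$ entries in total. A \emph{transversal} is a choice of pairwise disjoint entries $R_i\in L_i$, one from each list. A \emph{feature} is a set of entries of one list.

\begin{lemma}\label{lem:lp}
Given the lists and a family $\mathcal F$ of features, one can compute in polynomial time one of the following.
\begin{enumerate}
\item[(1)] Probability distributions $\mu_i$ on $L_i$ such that $\sum_i\Pr_{R\sim\mu_i}[v\in R]\le1$ for every vertex $v$, and every feature in $\mathcal F$ has probability at most $\delta$.
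\item[(2)] A set of $O(\delta^{-1}k\log(M+2))$ features of $\mathcal F$ such that every transversal has an entry in one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the polytope of tuples $\mu=(\mu_1,\dots,\mu_k)$ of distributions that satisfy the vertex inequalities in (1). Every transversal gives a point of $\Pi$. If $\Pi$ is empty, we return (2) with no features. Otherwise, if $\mathcal F$ is empty, any point of $\Pi$ gives (1). In the remaining case, linear programming duality gives
\[
\min_{\mu\in\Pi}\ \max_{F\in\mathcal F}\ \mu(F)=\max_z\ \min_{\mu\in\Pi}\ \sum_{F\in\mathcal F}z(F)\mu(F),
\]
where $z$ ranges over the distributions on $\mathcal F$. Optimal $\mu$ and $z$ can be computed in polynomial time. If the common value is at most $\delta$, we return $\mu$.

Otherwise, give each entry $R$ the weight $\sum_{F\ni R}z(F)$, and call it \emph{heavy} if its weight exceeds $\delta/k$. Every transversal has total weight greater than $\delta$, so it has a heavy entry. For any non-empty set of heavy entries, averaging over $z$ shows that some feature contains more than a $\delta/k$ fraction of the set. So the greedy algorithm covers all heavy entries with at most $1+\delta^{-1}k\ln M$ features, which gives (2).
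\end{proof}

\section{A constant-factor approximation algorithm}

We now prove Theorem~\ref{thm:alg}. We apply Lemma~\ref{lem:hit} and may assume that it returns $X$. Then $H=G-X$ satisfies the assumptions of Section~\ref{sec:structure} with $\gamma=\ell/3$.

A cycle of the solution may visit $X$ many times, so its part in $H$ need not be covered by a bounded number of pieces. We therefore search for its segments between consecutive vertices of $X$ one at a time, and leave a longest segment for last. Every earlier segment has length at most $\ell/2$. If the linear program cannot spread such a segment, we guess it and continue. If it can, two different samples of the segment already contain a cycle of length at most $\ell$.

\subsection{Search tree}

A \emph{pattern} consists of $k$ possibly empty sequences $(x_{i,1},\dots,x_{i,q_i})$ of vertices of $X$, with no vertex used twice. We build one search tree for each pattern. A node of the tree stores the following for each index $i$.
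\begin{itemize}
\item A \emph{prefix} $W_i$. It is empty if $q_i=0$. Otherwise it is a path from $x_{i,1}$ to some $x_{i,s}$, whose vertices in $X$ are $x_{i,1},\dots,x_{i,s}$ in this order.
\item Twelve sets $S_{i,1},\dots,S_{i,12}\subseteq V(H)$ of \emph{marks}.
\end{itemize}
At the root there are no marks, and each non-empty prefix is the single vertex $x_{i,1}$. The index $i$ is \emph{open} if $W_i$ ends at $x_{i,s}$ with $s<q_i$, and is \emph{closing} otherwise.

\paragraph{Candidates}
If $i$ is open, its \emph{candidates} are the paths from $x_{i,s}$ to $x_{i,s+1}$ of length at most $\ell/2$ with no internal vertex in $X\cup V(W_i)$. We let $N_i=\{x_{i,s},x_{i,s+1}\}$. If $i$ is closing, its candidates are the cycles of length at most $\ell$ that contain $W_i$ and no other vertex of $X$. We let $N_i=V(W_i)$.

Delete $N_i$ from a candidate, or delete one edge if $N_i$ is empty. What remains is a possibly empty path of $H$, which we orient. The deleted edge and the orientation are chosen by a fixed rule that does not depend on the marks. For $j=1,\dots,12$, the \emph{$j$th piece} of the candidate is the subpath on the vertices whose distance from the start, along the path, lies in $((j-1)\gamma/4,\,j\gamma/4]$. The start itself belongs to the first piece. Since $\ell=12\cdot\gamma/4$, these pieces cover the vertices of the path. If $i$ is open, the first six already do.

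A piece is determined by its ends (Observation~\ref{obs:piece}), so there are $n^{O(1)}$ candidates and we can list them in polynomial time. Let $L_i$ be the list of those candidates whose $j$th piece contains $S_{i,j}$ for every $j$.

\paragraph{Branching}
We apply Lemma~\ref{lem:lp} to $L_1,\dots,L_k$ with two kinds of features.
\begin{itemize}
\item For all $i$, $j$, and vertices $v$ of $H$ farther than $\rho$ from every mark in $S_{i,j}$, we take the set of entries of $L_i$ whose $j$th piece contains $v$, if this set is non-empty. The child of this feature is obtained by adding $v$ to $S_{i,j}$.
\item For every open $i$ and every $R\in L_i$, we take $\{R\}$. The child of this feature is obtained by appending $R$ to $W_i$ and erasing all marks of index $i$.
\end{itemize}
If the lemma returns (1), the node is \emph{successful} and the search stops. If it returns (2), the children of the node are those of the returned features.

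\begin{lemma}\label{lem:depth}
Every search tree has depth $O(k^{11})$.
\end{lemma}
\begin{proof}
The marks in $S_{i,j}$ lie on one piece, of length at most $\gamma/4=150k\rho$, and are pairwise farther than $\rho$ apart. So $|S_{i,j}|\le150k$. Along a branch, prefixes are extended at most $|X|$ times. Each of the at most $|X|+k$ prefixes that occur receives at most $12\cdot150k$ marks.
\end{proof}

\begin{lemma}\label{lem:success}
If $G$ has $k$ disjoint cycles of length at most $\ell$, then some search tree has a successful node.
\end{lemma}
\begin{proof}
Let the cycles be $C_1,\dots,C_k$. Consider the pattern that lists $X\cap V(C_i)$ in cyclic order for each $i$. When $q_i\ge2$, these vertices cut $C_i$ into segments, and we number them so that the segment from $x_{i,q_i}$ back to $x_{i,1}$ is a longest one. All other segments have length at most $\ell/2$.

Suppose that $W_i$ is an initial part of $C_i$ in this order. Let $R_i^*$ be the next segment of $C_i$ if $i$ is open, and let $R_i^*=C_i$ if $i$ is closing. In both cases $R_i^*$ is a candidate. Call a node \emph{consistent} if, for every $i$, the prefix $W_i$ is an initial part of $C_i$ and $R_i^*\in L_i$. The root is consistent.

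At a consistent node, $(R_1^*,\dots,R_k^*)$ is a transversal. If the node is not successful, one of the returned features contains some $R_i^*$. Its child either marks a vertex on the correct piece of $R_i^*$, or appends $R_i^*$ to $W_i$ and erases the marks of $i$. So this child is consistent. By Lemma~\ref{lem:depth}, following consistent children leads to a successful node.
\end{proof}

If no node is successful, we report that there are no $k$ disjoint cycles of length at most $\ell$.

\subsection{Rounding at a successful node}

Let $\mu_1,\dots,\mu_k$ be the distributions at a successful node. The node need not be consistent with any solution.

\begin{lemma}\label{lem:tame}
For $R$ drawn from $\mu_i$, the $j$th piece $P$ of $R$ is tame.
\end{lemma}
\begin{proof}
Let $K$ be the smallest subpath of $P$ that contains $S_{i,j}$. It is the union of the unique shortest paths between marks, so it does not depend on $R$. Let $v\notin K$ be farther than $\rho$ from each end of $K$, and suppose that some outcome of $P$ contains $v$. This outcome is a shortest path, and its subpath from $v$ to any mark passes through an end of $K$. So $v$ is farther than $\rho$ from every mark in $S_{i,j}$. The event $v\in P$ is therefore a feature, and it has probability at most $\delta$.
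\end{proof}

\begin{lemma}\label{lem:round}
From a successful node, one can compute in polynomial time at least $k/97$ disjoint cycles of length at most $\ell$.
\end{lemma}
\begin{proof}
Draw one sample from $\mu_i$ for each closing $i$ and two samples for each open $i$, all independently. Let $Z_i$ be the set of vertices of the samples for $i$. Say that an open index \emph{fails} if its two samples are equal. Each single entry is a feature, so this happens with probability at most $\delta$. If $i$ does not fail, then $G[Z_i]$ contains a cycle of length at most $\ell$. For a closing index this is the sample. For an open index it lies in the union of two distinct paths with the same ends, each of length at most $\ell/2$.

By Lemma~\ref{lem:tame}, each $Z_i$ consists of $N_i$ and the vertices of twelve tame pieces. The vertex inequalities of Lemma~\ref{lem:lp} give condition (a) of Lemma~\ref{lem:conflicts} with $\kappa=2$. A vertex of $N_i$ or of a core has probability one under $\mu_i$, so it has probability zero under every other $\mu_j$. This is condition (b).

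Define the \emph{cost} as the number of intersecting pairs among $Z_1,\dots,Z_k$, plus $50k$ times the number of failures. Its expectation is less than $48k+1/2+50k^2\delta<48k+1$. The cost is a sum of terms that each depend on at most four samples, and each sample has polynomial support. So the method of conditional expectations finds, in polynomial time, an outcome of cost at most $48k$.

In this outcome no index fails, and the intersection graph of $Z_1,\dots,Z_k$ has average degree at most $96$. By Tur\'an's theorem it has an independent set of size at least $k/97$, and the minimum-degree greedy algorithm finds one. We output one cycle for each index in this set.
\end{proof}

\paragraph{Shortest cycles}
If $\ell$ is the girth, we skip Lemma~\ref{lem:hit} and take $X=\emptyset$ and $\gamma=4\ell/5$. Every index is closing, and five pieces cover each candidate. Lemma~\ref{lem:conflicts} applies with $t=5$ and $\kappa=1$. We obtain at most $10k$ intersecting pairs, and hence at least $k/21$ disjoint cycles.

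\paragraph{Overall running time}
There are $2^{k^{O(1)}}$ patterns. Each node takes polynomial time and has $k^{O(1)}\log n$ children, and the depth is $D=O(k^{11})$. Since $(\ln n)^D\le D!\,n$, the total time is $2^{k^{O(1)}}n^{O(1)}$. Together with Lemmas~\ref{lem:success} and~\ref{lem:round}, this proves Theorem~\ref{thm:alg}.

\section{Lower bounds}

We reduce from a binary CSP with variable set $V$ and constraint set $E$, using $k=3|V|+5|E|$ cycles. Like the gadgets of Agrawal et al.~\cite{AFG26}, ours use cyclically shifted overlaps to force several cycles to make the same choice. We may assume that every variable occurs in a constraint and that every $R_e$ is non-empty. Let $B=\max_e|R_e|$.

\subsection{Construction}

\paragraph{Rings}
A \emph{ring} with $r\ge3$ zones and values $1,\dots,m$ is a cycle built as follows, with zone indices taken modulo $r$. \emph{Zone} $j$ is a path from $\vin_{j,1}$ to $\vout_{j,m}$ that visits the distinct vertices
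\[
\vin_{j,1},\ \vout_{j,1},\ \vin_{j,2},\ \vout_{j,2},\ \dots,\ \vin_{j,m},\ \vout_{j,m}
\]
in this order. \emph{Connector} $j$ is an edge from $\vout_{j,m}$ to $\vin_{j+1,1}$. The \emph{arc} $A_{j,a}$ is the subpath of the ring from $\vout_{j,a}$ to $\vin_{j+1,a}$ through connector $j$. The arcs $A_{j,a}$ and $A_{j+1,b}$ are disjoint exactly when $a\le b$. Going around the ring, we get:

\begin{observation}\label{obs:ring}
The arcs $A_{1,a_1},\dots,A_{r,a_r}$ are pairwise disjoint if and only if $a_1=\dots=a_r$.
\end{observation}

Each variable $u$ has a ring with three zones and values $1,\dots,N$. For every constraint $e$ on $u$ and every pair $p\in R_e$, zone $1$ contains an edge of length one, the \emph{socket} $(e,p)$. If $p$ gives $u$ the value $a$, this socket lies strictly between $\vin_{1,a}$ and $\vout_{1,a}$. Sockets are pairwise disjoint. The zones have no further vertices, and all their other edges have length $2B+1$.

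Each constraint $e$ has a ring with five zones, whose values are the pairs in $R_e$, in any order. Its zones have no further vertices. Its zone edges and its connectors $1$ and $2$ have length one. So the arcs $A_{1,p}$ and $A_{2,p}$ have length $2|R_e|-1$ for every $p$.

Call the edges whose lengths have been set so far \emph{short}, and let $\lambda$ be one more than their total length. The three remaining connectors of each ring have length $4\lambda$.

\paragraph{Chords and legs}
We complete every arc to a \emph{standard cycle} of length $10\lambda$.
\begin{itemize}
\item If connector $j$ has length $4\lambda$, we join the ends of each arc $A_{j,a}$ by a \emph{chord}, whose length is $10\lambda$ minus the length of the arc.
\item Let $e$ be a constraint on $(u_1,u_2)$, let $j\in\{1,2\}$, and let $p\in R_e$. We match the two ends of $A_{j,p}$ in the ring of $e$ to the two ends of the socket $(e,p)$ in the ring of $u_j$. The two new edges are \emph{legs}, and each has length $5\lambda-|R_e|$.
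\end{itemize}
Edges that are not short are \emph{long}. Every long edge has length at least $4\lambda$, and every chord is longer than $5\lambda$. Each vertex has two ring edges and one chord or leg. All lengths are polynomially bounded integers, so subdividing gives an equivalent unweighted graph of polynomial size and maximum degree three. We argue in the weighted graph.

\begin{lemma}\label{lem:standard}
The girth is $10\lambda$, and the shortest cycles are exactly the standard cycles.
\end{lemma}
\begin{proof}
The short edges form disjoint paths, three in each ring, and every long edge joins two different such paths. So every cycle has at least two long edges. A cycle with three or more has length at least $12\lambda$. If a cycle has exactly two long edges, they join the same two paths, and they determine the cycle. There are three possibilities.

A connector and a chord give the standard cycle of the chord. Two chords have total length greater than $10\lambda$. Finally, two legs must belong to the same constraint $e$ and the same $j$. If they belong to the same pair $p$, they give a standard cycle. If not, the cycle passes between two different sockets, so it has length at least $2(5\lambda-B)+2B+1>10\lambda$.
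\end{proof}

\begin{lemma}\label{lem:reduction}
If the CSP is satisfiable, there are $k$ disjoint shortest cycles. If there are $k-d$ disjoint shortest cycles and each variable occurs in at most $\Delta$ constraints, then some assignment violates at most $\Delta d$ constraints.
\end{lemma}
\begin{proof}
A satisfying assignment selects a value in every ring. Take the $k$ standard cycles of the arcs with these values. The arcs are disjoint by Observation~\ref{obs:ring}. In the ring of a variable with value $a$, the sockets that we use are distinct and lie strictly between $\vin_{1,a}$ and $\vout_{1,a}$, where no selected arc passes. So the cycles are disjoint.

Conversely, take $k-d$ disjoint shortest cycles. They are standard by Lemma~\ref{lem:standard}, so each uses exactly one of the $k$ connectors. Call a ring \emph{full} if all its connectors are used. At most $d$ rings are not full. By Observation~\ref{obs:ring}, the arcs used in a full ring have a common value. Assign this value to each variable with a full ring, and assign the other variables arbitrarily.

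Let $e$ be a constraint on $(u_1,u_2)$ such that the rings of $e$, $u_1$ and $u_2$ are full, with values $p$, $a_1$ and $a_2$. The cycle of the arc $A_{j,p}$ uses the socket $(e,p)$ in the ring of $u_j$. The arcs used in that ring cover all of zone $1$ except the part strictly between $\vin_{1,a_j}$ and $\vout_{1,a_j}$. So $p=(a_1,a_2)$, and $e$ is satisfied. Each ring that is not full affects at most $\Delta$ constraints.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Since $|V|\le2|E|$, we have $k\le11|E|$. Part (2) follows from Lemma~\ref{lem:reduction} with $d=0$ and the lower bound of Marx.

For part (1), start with a gap instance of Guruswami et al.\ that has $q$ variables and gap $\varepsilon$. We first bound its number of constraints. If a fraction $w$ of the constraints concern one pair of variables, replace them by $\lceil wq^2\rceil$ copies of their conjunction. This leaves $m\le2q^2$ constraints and preserves satisfiability. In the unsatisfiable case, every assignment violates at least $\varepsilon q^2\ge\varepsilon m/2$ constraints.

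Next we bound the degree by the expander replacement of Papadimitriou and Yannakakis~\cite{PY91}. There is a constant $c$ such that, for every $h$, some graph on $h$ vertices has maximum degree at most $c$ and has at least $|S|$ edges leaving every set $S$ of at most $h/2$ vertices. Replace each variable that has $h$ occurrences by $h$ copies, one for each occurrence, and add equality constraints along such a graph. Since $h\le m$, we can find the graph by exhaustive search. The new instance has at most $(c+1)m$ constraints and degree at most $\Delta=c+1$. It is satisfiable if the old one is.

In the unsatisfiable case, consider any assignment to the copies. Choose a most frequent value among the copies of each variable, and let $b$ be the total number of copies that disagree with these choices. By expansion, at least $b/2$ equality constraints are violated. At least $\max\{0,\varepsilon m/2-b\}$ of the other constraints are violated as well. In total, at least $\varepsilon m/4$ constraints are violated.

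Now apply the construction to this instance, so that $k\le11(c+1)m=O(q^2)$. By Lemma~\ref{lem:reduction}, there are $k$ disjoint shortest cycles in the satisfiable case. In the unsatisfiable case there are at most
\[
k-\frac{\varepsilon m}{4(c+1)}\le\Bigl(1-\frac{\varepsilon}{44(c+1)^2}\Bigr)k .
\]
This proves part (1) with $\varepsilon_0=\varepsilon/(44(c+1)^2)$. \qed

\end{document}
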